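\documentclass[11pt]{amsart}

\usepackage{amsmath, amssymb, amsthm, hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\numberwithin{equation}{section}
\DeclareMathOperator{\tr}{tr}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\M}{\mathbb{M}}

\begin{document}

\title{Quasidiagonality of traces is a linear condition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
By the theorem of Tikuisis, White, and Winter and its extension by Gabe, faithful amenable traces on separable exact C$^*$-algebras in the UCT class are quasidiagonal. We study quasidiagonal traces with neither faithfulness nor the UCT assumed. On any separable exact C$^*$-algebra, we show that every trace in the weak*-closed linear span of the quasidiagonal traces is quasidiagonal. We also show that four problems about exact (or nuclear) C$^*$-algebras are equivalent: removing the UCT from the theorem above, removing faithfulness from it, proving that amenable traces on simple quasidiagonal algebras are quasidiagonal, and proving that the quasidiagonal traces form a face.
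\end{abstract}

\maketitle

\section{Introduction}

By a trace on a C$^*$-algebra we mean a tracial state. The simplest traces are the normalized characters of finite-dimensional representations, and it is natural to ask which traces are limits of characters of approximate representations. The answer depends on the norm in which the errors are measured. The 2-norm leads to a question about von Neumann algebras, which Connes's theorem \cite{Connes} settles for nuclear C$^*$-algebras. The operator norm leads to a question with topological content. The two notions were compared systematically by N.~Brown in \cite{Brown}.

\begin{definition}
A trace $\tau$ on a separable C$^*$-algebra $A$ is \emph{quasidiagonal} if there are completely positive contractions $\varphi_n : A \rightarrow \M_{k(n)}$ such that
\[ \|\varphi_n(ab) - \varphi_n(a)\varphi_n(b)\| \rightarrow 0 \quad \text{and} \quad \tr(\varphi_n(a)) \rightarrow \tau(a) \]
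for all $a, b \in A$, where $\tr$ is the normalized trace. It is \emph{amenable} if the same holds with $\|x\|_2 = \tr(x^*x)^{1/2}$ in place of the operator norm.
\end{definition}

Brown asked whether the two notions agree. The main positive result is due to Tikuisis, White, and Winter for nuclear algebras and to Gabe for exact ones. Schafhauser later gave a proof based on extension theory.

\begin{theorem}[see \cite{TWW}, \cite{Gabe}, and \cite{Schafhauser}]\label{thm:TWW}
Faithful amenable traces on separable exact C*-algebras in the UCT class are quasidiagonal.
\end{theorem}

Some hypothesis is needed, since Ozawa recently proved in \cite{Ozawa} that the hyperfinite $\mathrm{II}_1$-factor is not quasidiagonal. Moreover, although the amenable traces always form a face of the trace simplex, Moradi showed in \cite{Moradi} that the quasidiagonal traces need not. Both examples come from property (T) groups. For exact algebras, Brown's question remains open. In the nuclear case, Lin has announced in \cite{Lin} that all traces on unital, separable, simple, nuclear C$^*$-algebras are quasidiagonal. We do not use that result.

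One would like to remove the UCT from Theorem \ref{thm:TWW} altogether, and we do not achieve this. What we prove is a structure theorem for the quasidiagonal traces which holds on every separable exact algebra. These traces are known to form a closed convex set \cite{Brown}. We show that they are closed under combinations with coefficients of either sign, and under limits of such combinations, with no bound on the coefficients.

\begin{theorem}\label{thm:linear}
Let $A$ be a separable exact C*-algebra. Every trace on $A$ in the weak*-closed linear span of the quasidiagonal traces is quasidiagonal.
\end{theorem}

By the Hahn--Banach Theorem, the quasidiagonal traces are therefore defined by linear equations, with no inequalities. That is, if $\tau$ is not quasidiagonal, then some $a \in A$ has $\tau(a) = 1$ and $\sigma(a) = 0$ for every quasidiagonal trace $\sigma$.

The same method shows that several apparently special cases of Brown's question for exact algebras contain the whole question. In particular, the UCT can be removed from Theorem \ref{thm:TWW} if, and only if, faithfulness can.

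\begin{theorem}\label{thm:equivalent}
Let $\mathcal{C}$ be either the class of separable, unital, exact C*-algebras or the class of separable, unital, nuclear C*-algebras. The following are equivalent.
\begin{enumerate}
\item Every amenable trace on every algebra in $\mathcal{C}$ is quasidiagonal.
\item Every faithful amenable trace on every algebra in $\mathcal{C}$ is quasidiagonal.
\item Every amenable trace on every algebra in $\mathcal{C}$ satisfying the UCT is quasidiagonal.
\item Every amenable trace on every simple, quasidiagonal algebra in $\mathcal{C}$ which absorbs the universal UHF-algebra is quasidiagonal.
\item For every algebra in $\mathcal{C}$, the quasidiagonal traces form a face of the trace simplex.
\end{enumerate}
\end{theorem}

For nuclear algebras, condition (4) is contained in the theorem announced in \cite{Lin}, so that theorem would imply all five conditions for this class.

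We now describe the proofs. Let $\Q$ be the universal UHF-algebra, let $\R$ be the hyperfinite $\mathrm{II}_1$-factor, and let $\omega$ be a free ultrafilter on $\mathbb{N}$. Following Schafhauser \cite{Schafhauser}, we work with the trace-kernel extension
\begin{equation}\label{eqn:extension}
0 \longrightarrow J \longrightarrow \Q_\omega \overset{\pi}{\longrightarrow} \R^\omega \longrightarrow 0
\end{equation}
relating the norm ultrapower of $\Q$ to the tracial ultrapower of $\R$. The first step is to show that one quasidiagonal trace can be subtracted from a larger one. When the difference is faithful, this could also be extracted from the additivity of the $\mathrm{Ext}$-class used in \cite{Schafhauser}.

Subtraction alone does not reach the closed span, because a small functional may be a difference of two very large quasidiagonal ones. To deal with this, we attach to $A$ an algebra $D(A)$, a cone whose closed end has been doubled. It is quasidiagonal whether or not $A$ is, and each pair of traces $\rho, \sigma$ on $A$ gives a tracial functional $\langle \rho, \sigma \rangle$ on $D(A)$. For amenable $\rho$ and $\sigma$, subtraction in $D(A)$ shows that the quasidiagonality of $\langle \rho, \sigma \rangle$ depends only on $\rho - \sigma$. The Krein--\v{S}mulian Theorem then implies that these differences form a weak*-closed subspace. An explicit gluing formula converts a trace in this subspace back into a *-homomorphism $A \rightarrow \Q_\omega$.

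The use of cones and of gluing goes back to \cite{Voiculescu} and \cite{TWW}. The closest results known to us which do not assume the UCT are the quasidiagonality of amenable traces on cones, due to Brown, Carri\'on, and White \cite{BCW}, and the homotopy invariance theorem of Neagu \cite{Neagu}.

Section \ref{sec:ideal} collects standard facts about traces and about $J$. Section \ref{sec:absorption} proves the absorption result used in the rest of the paper. Subtraction is treated in Section \ref{sec:subtraction} and the algebra $D(A)$ in Section \ref{sec:cone}. Theorems \ref{thm:linear} and \ref{thm:equivalent} are proved in Section \ref{sec:proofs}.

\section{Traces and the Trace-Kernel Ideal}\label{sec:ideal}

For a unital C$^*$-algebra $A$, let $T_+(A)$ be the cone of positive tracial functionals. We call an element of $T_+(A)$ amenable or quasidiagonal if it is zero or a positive multiple of a trace with that property. Each property defines a weak*-closed convex subcone of $T_+(A)$ (see Section 3.5 of \cite{Brown}), and each is preserved under composition with unital *-homomorphisms. We write $\tr_\omega$ and $\tr^\omega$ for the traces on $\Q_\omega$ and $\R^\omega$, so that $J = \{x \in \Q_\omega : \tr_\omega(x^*x) = 0\}$. The *-homomorphisms into these ultrapowers are not assumed to be unital.

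We use freely that exactness passes to subalgebras, quotients, inductive limits, and semisplit extensions, and that nuclearity passes to quotients, inductive limits with injective connecting maps, and extensions (see Chapters 9 and 10 of \cite{BrownOzawa}).

\begin{proposition}\label{prop:standard}
Let $A$ be a separable, unital, exact C*-algebra, and let $\sigma \in T_+(A)$ have norm at most one.
\begin{enumerate}
\item The functional $\sigma$ is amenable if, and only if, its GNS von Neumann algebra is hyperfinite. Hence amenability passes to smaller elements of $T_+(A)$ and descends to quotients of $A$.
\item If $\sigma$ is amenable, then there is a *-homomorphism $\varphi : A \rightarrow \R^\omega$ with $\tr^\omega \circ \varphi = \sigma$, and it is unique up to unitary equivalence.
\item A completely positive contraction $A \rightarrow \Q_\omega$ is nuclear if, and only if, it lifts to a completely positive contraction $A \rightarrow \ell^\infty(\Q)$.
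\item The functional $\sigma$ is quasidiagonal if, and only if, $\sigma = \tr_\omega \circ \psi$ for a nuclear *-homomorphism $\psi : A \rightarrow \Q_\omega$.
\item If a nuclear map on $A$ vanishes on an ideal $I$, then the induced map on $A/I$ is nuclear.
\end{enumerate}
\end{proposition}

\begin{proof}
Exact algebras are locally reflexive, so (1) follows from Theorems 3.2.2 and 4.3.3 of \cite{Brown}. Part (2) is then the classification by traces of normal maps from separable hyperfinite von Neumann algebras into $\R^\omega$; see Section 5 of \cite{Schafhauser}. Part (3) combines the Choi--Effros Lifting Theorem with Lemma 3.3 of \cite{Dadarlat}, which states that a product of nuclear maps on an exact algebra is nuclear. For traces and unital maps, (4) follows from (3) and the ultrapower description of quasidiagonality in \cite[Section 1]{Schafhauser}. The general case follows since each corner of $\Q_\omega$ of positive trace is isomorphic to $\Q_\omega$, with the trace rescaled.

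For (5), let $X \subseteq A/I$ be a finite-dimensional operator system. Local reflexivity gives a unital completely positive lift $X \rightarrow A$. Compose it with an approximate factorization of the given map through a matrix algebra, and extend the first map in the resulting factorization from $X$ to $A/I$ by Arveson's Theorem.
\end{proof}

Projections in $\R^\omega$ lift to projections in $\Q_\omega$, as $\Q_\omega$ has real rank zero. We also need two results from \cite{KR}. The first is Kirchberg's \emph{$\varepsilon$-test} \cite[Lemma 3.1]{KR}. Suppose we are given sets $X_n$ and countably many conditions on a sequence $(x_n) \in \prod X_n$, each of the form $\lim_\omega f_n(x_n) = 0$ with $f_n \geq 0$. If every finite set of the conditions can be met up to an arbitrarily small error, then one sequence meets all of them exactly. The second is that $J$ is a \emph{$\sigma$-ideal} \cite[Proposition 4.6]{KR}. This means that for each separable C$^*$-subalgebra $B \subseteq \Q_\omega$, some positive contraction $e \in J \cap B'$ satisfies $ex = x$ for all $x \in B \cap J$.

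\begin{lemma}\label{lem:room}
Let $q \in \Q_\omega \setminus J$ be a projection.
\begin{enumerate}
\item For each positive $h \in qJq$, there is a projection $r \in qJq$ with $rh = h$.
\item For each projection $p \in J$ and finite set $S \subseteq J$, there is $v \in J$ with $v^*v = p$, $qv = v$, and $xv = 0$ for all $x \in S$.
\end{enumerate}
\end{lemma}

\begin{proof}
Represent $q$ by projections $q_n \in \Q$ and $h$ by positive elements $h_n \in q_n \Q q_n$ with finite spectrum. Put $\delta_n = \tr(h_n)^{1/2}$, and let $r_n$ be the spectral projection of $h_n$ for $(\delta_n, \infty)$. Both $\tr(r_n)$ and $\|h_n - r_nh_n\|$ are at most $\delta_n$, and $\lim_\omega \delta_n = 0$. This proves (1).

For (2), apply (1) to $h = \sum_{x \in S} qx^*xq$. Then $x(q - r) = 0$ for $x \in S$, and $\tr_\omega(p) = 0 < \tr_\omega(q - r)$. Projections in $\Q$ are compared by the trace, so there is $v$ with $v^*v = p$ and $vv^* \leq q - r$.
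\end{proof}

\section{An Absorption Result}\label{sec:absorption}

This section shows that a nuclear map with values in $J$ is a compression of a suitable larger map. Both parts of the result are versions of Voiculescu's Weyl--von Neumann Theorem. The second takes the place of the Elliott--Kucerovsky Theorem in \cite{Schafhauser}, and its proof adapts the excision argument of Matui and Sato \cite{MatuiSato}.

\begin{proposition}\label{prop:absorption}
Let $A$ be a separable, unital, exact C*-algebra, and let $\beta : A \rightarrow \Q_\omega$ be a nuclear completely positive contraction with $\beta(A) \subseteq J$.
\begin{enumerate}
\item Suppose $A$ is quasidiagonal and $q \in \Q_\omega \setminus J$ is a projection. Then there are a nuclear *-homomorphism $\theta : A \rightarrow \Q_\omega$ with range in $qJq$ and an element $w \in J$ such that $\theta(1)w = w$ and $w^*\theta(a)w = \beta(a)$ for all $a \in A$.
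\item Suppose $\varphi : A \rightarrow \Q_\omega$ is a completely positive contraction and $\pi \circ \varphi$ is a faithful *-homomorphism. Then there is $w \in J$ such that $\varphi(1)w = w$ and $w^*\varphi(a)w = \beta(a)$ for all $a \in A$.
\end{enumerate}
\end{proposition}

\begin{proof}
By Lemma \ref{lem:room}, there is a projection $p \in J$ with $\beta = p\beta(\cdot)p$. Fix $0 < \varepsilon < 1$ and a finite self-adjoint set $F \subseteq A$ containing $1$. We claim there are a unital completely positive map $\kappa : A \rightarrow \M_N$ and elements $c_1, \ldots, c_N \in p\Q_\omega p$ such that
\begin{equation}\label{eqn:factorization}
\Big\| \beta(a) - \sum_{i,j=1}^N \kappa(a)_{ij}\, c_i^*c_j \Big\| < \varepsilon \qquad (a \in F).
\end{equation}
Indeed, approximate $\beta$ by $\lambda \circ \kappa_0$, where $\kappa_0 : A \rightarrow \M_k$ and $\lambda : \M_k \rightarrow p\Q_\omega p$ are completely positive and $\kappa_0$ is unital. The matrix $[\lambda(e_{ij})]$ is positive, so we can write $\lambda(e_{ij}) = \sum_l b_{li}^*b_{lj}$. Let $\kappa$ be the direct sum of $k$ copies of $\kappa_0$, and let the $c_j$ enumerate the $b_{li}$.

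(1) By Stinespring's Theorem, $\kappa(a)_{ij} = \langle \varrho(a)\xi_j, \xi_i \rangle$ for a unital representation $\varrho$ on a separable Hilbert space. After adding a summand, we may assume that $\varrho$ is faithful and that its range contains no non-zero compact operator. Since $A$ is quasidiagonal, there are finite rank projections which converge strongly to $1$ and asymptotically commute with $\varrho(A)$ (see \cite{Voiculescu} or \cite[Section 7.2]{BrownOzawa}). Let $P$ be one of them, and let $(\eta_l)$ be an orthonormal basis of its range. Replace $\kappa$ with $P\varrho(\cdot)P$ and the elements $c_j$ with the elements $\sum_j \langle \xi_j, \eta_l \rangle c_j$. If $P$ is far enough along the sequence, then \eqref{eqn:factorization} still holds, and in addition
\[ \|\kappa(ab) - \kappa(a)\kappa(b)\| < \varepsilon \qquad (a, b \in F). \]

Repeated use of Lemma \ref{lem:room} gives $v_1, \ldots, v_N \in qJ$ with $v_i^*v_j = \delta_{ij}p$. Define
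\[ \theta(a) = \sum_{i,j} \kappa(a)_{ij}\, v_iv_j^* \quad \text{and} \quad w = \sum_j v_jc_j. \]
Then $\theta$ is a nuclear completely positive contraction with range in $qJq$, and it is multiplicative on $F$ up to $\varepsilon$. Also $\theta(1)w = w$, and $\|w^*\theta(a)w - \beta(a)\| < \varepsilon$ for $a \in F$. Taking $a = 1$ gives $\|w\| \leq 2$.

Now apply the $\varepsilon$-test, where $X_n$ is the set of pairs $(\theta_n, w_n)$ with $\theta_n : A \rightarrow \Q$ a completely positive contraction and $w_n \in \Q$ of norm at most $2$. Multiplicativity and the identity for $\beta$ are imposed on a countable dense subset of $A$. The remaining conditions are $\theta(1)w = w$, $(1-q)\theta(1) = 0$, and $\tr_\omega(\theta(1)) = 0$. The resulting *-homomorphism is nuclear by Proposition \ref{prop:standard}(3).

(2) Completely positive maps $A \rightarrow \M_N$ correspond to positive functionals on $\M_N(A)$. By Kadison's Transitivity Theorem, the multiples of pure states correspond to maps $a \mapsto [f(d_i^*ad_j)]_{ij}$, where $f$ is a pure state on $A$ and $d_j \in A$. By the Krein--Milman Theorem, we may therefore assume that \eqref{eqn:factorization} holds for a map, no longer unital, of the form
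\[ \kappa(a)_{ij} = \sum_{l=1}^m f_l(d_{li}^*ad_{lj}) \]
with each $f_l$ a pure state.

Let $\delta > 0$, and put $G_l = \{d_{li}^*ad_{lj} : a \in F,\ 1 \leq i, j \leq N\}$. Pure states can be excised (see \cite[Section 1.4]{BrownOzawa}), so there is a positive $x_l \in A$ of norm one with $\|x_l(b - f_l(b)1)x_l\| < \delta$ for all $b \in G_l$. The spectral projection of $\pi(\varphi(x_l))$ for $[\frac12, 1]$ is non-zero because $\pi \circ \varphi$ is faithful. Lift it to a projection $q_l \in \Q_\omega \setminus J$. For $a \in F$, the element
\[ q_l\varphi(d_{li})^*\varphi(a)\varphi(d_{lj})q_l - f_l(d_{li}^*ad_{lj})q_l \]
has norm less than $4\delta$ modulo $J$. Hence it is within $4\delta$ of some $z_{lij}(a) \in J$.

Using Lemma \ref{lem:room}, choose $v_1, \ldots, v_m \in J$ successively so that $v_l^*v_l = p$, $q_lv_l = v_l$, and $xv_l = 0$ whenever $x$ is one of the elements
\[ z_{lij}(a), \qquad (1 - \varphi(1))\varphi(d_{lj}), \qquad v_k^*\varphi(d_{ki})^*\varphi(a)\varphi(d_{lj}) \quad (k < l) \]
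with $a \in F$. All of these lie in $J$. Put $s_j = \sum_l \varphi(d_{lj})v_l$, and note that $\varphi(1)s_j = s_j$. In the expansion of $s_i^*\varphi(a)s_j$, the terms indexed by $k < l$ vanish by construction. Those indexed by $k > l$ vanish on taking adjoints, since $F$ is self-adjoint. Therefore
\[ \|s_i^*\varphi(a)s_j - \kappa(a)_{ij}\,p\| \leq 4m\delta \qquad (a \in F). \]
If $\delta$ is small enough, then $w = \sum_j s_jc_j$ satisfies $\varphi(1)w = w$ and $\|w^*\varphi(a)w - \beta(a)\| < 2\varepsilon$ for $a \in F$. In particular, $\|w\| \leq 2$. The $\varepsilon$-test gives an exact solution $w$, which lies in $J$ since $w^*w = \beta(1)$.
\end{proof}

We will apply Proposition \ref{prop:absorption} through the following calculation.

\begin{lemma}\label{lem:complement}
Let $A$ be unital, let $\Pi, \varrho : A \rightarrow B(H)$ be *-homomorphisms, and let $h \in \varrho(A)'$ satisfy $0 \leq h \leq \varrho(1)$. Suppose $g, w \in B(H)$ satisfy
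\[ \Pi(a)g = g\varrho(a), \qquad w^*\Pi(a)w = \varrho(a)h \qquad (a \in A) \]
and also $g^*g = \varrho(1) - h$, $\Pi(1)w = w$, and $g^*w = 0$. Put $u = g + w$. Then $u^*u = \varrho(1)$, and $r = \Pi(1) - uu^*$ is a projection commuting with $\Pi(A)$. Moreover,
\[ r\Pi(a)r = \Pi(a) - u\varrho(a)u^* \qquad (a \in A). \]
\end{lemma}

\begin{proof}
We have $w^*w = h$, and hence $u^*u = \varrho(1)$. Let $x = \Pi(a)w - w\varrho(a)$. The expansion of $x^*x$ has two terms equal to $\varrho(a^*a)h$ and two terms equal to its negative, so $x = 0$. Thus $u$ is a partial isometry with $\Pi(a)u = u\varrho(a)$ for all $a \in A$, and the conclusions follow.
\end{proof}

\section{Subtracting Quasidiagonal Traces}\label{sec:subtraction}

\begin{theorem}\label{thm:subtraction}
Let $A$ be a separable, unital, exact, quasidiagonal C*-algebra, and let $\sigma, \tau \in T_+(A)$. If $\sigma$ and $\sigma + \tau$ are quasidiagonal, then so is $\tau$.
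\end{theorem}

\begin{proof}
After scaling, we may assume $\|\sigma + \tau\| < 1$. Choose nuclear *-homomorphisms $\alpha, \varrho : A \rightarrow \Q_\omega$ with $\tr_\omega \circ \alpha = \sigma + \tau$ and $\tr_\omega \circ \varrho = \sigma$. By Proposition \ref{prop:standard}, $\tau$ is amenable, so it is realized by a *-homomorphism $\gamma : A \rightarrow \R^\omega$. After conjugating by a unitary, we may assume $\gamma(1)$ is orthogonal to $\pi(\varrho(1))$. Then $\pi \circ \varrho + \gamma$ and $\pi \circ \alpha$ induce the same amenable functional, and hence they are unitarily equivalent. It follows that there is $v \in \Q_\omega$ such that
\[ v^*v - \varrho(1) \in J \quad \text{and} \quad \alpha(a)v - v\varrho(a) \in J \qquad (a \in A). \]

Let $B$ be the C$^*$-algebra generated by $\alpha(A)$, $\varrho(A)$, and $v$. Choose a positive contraction $e \in J \cap B'$ which acts as a unit on $B \cap J$, and put
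\[ g = v(1 - e)^{1/2} \quad \text{and} \quad h = \varrho(1)e. \]
Then $\alpha(a)g = g\varrho(a)$ for all $a \in A$, and $g^*g = \varrho(1) - h$. In particular, $g = g\varrho(1) = \alpha(1)g$.

The map $a \mapsto \varrho(a)h = e^{1/2}\varrho(a)e^{1/2}$ is nuclear and has range in $J$. Apply Proposition \ref{prop:absorption}(1) to it with $q = 1 - \alpha(1)$ to obtain $\theta$ and $w$. As $\alpha$ and $\theta$ have orthogonal ranges, $\Pi = \alpha + \theta$ is a nuclear *-homomorphism, and the hypotheses of Lemma \ref{lem:complement} hold in any faithful representation of $\Q_\omega$. With $u$ and $r$ as in that lemma, $\psi = r\Pi(\cdot)r$ is a nuclear *-homomorphism $A \rightarrow \Q_\omega$. Since $\theta$ has range in $J$,
\[ \tr_\omega(\psi(a)) = \tr_\omega(\alpha(a)) - \tr_\omega(\varrho(a)u^*u) = \tau(a) \qquad (a \in A). \]
Hence $\tau$ is quasidiagonal.
\end{proof}

\section{The Doubled Cone}\label{sec:cone}

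Throughout this section, $A$ is a separable, unital, exact C$^*$-algebra. Define
\[ D(A) = \{ f \in C([0,1], \M_2(A)) : f(0) \in \mathbb{C}1 \text{ and } f(1) \text{ is diagonal} \}. \]
This is the unitization of $q\mathbb{C} \otimes A$, where $q\mathbb{C}$ is the algebra from Cuntz's picture of KK-theory \cite{Cuntz}. It is exact, and it is nuclear when $A$ is. It lies in the unitized cone over $\M_2(A)$, so it is quasidiagonal by \cite{Voiculescu}. For $\rho, \sigma \in T_+(A)$, define $\langle \rho, \sigma \rangle \in T_+(D(A))$ by
\[ \langle \rho, \sigma \rangle(f) = \rho(f(1)_{11}) + \sigma(f(1)_{22}). \]

\begin{lemma}\label{lem:pairs}
Let $\rho, \sigma, \mu \in T_+(A)$.
\begin{enumerate}
\item If $\rho$ is quasidiagonal, then so is $\langle \rho, 0 \rangle$.
\item If $\langle \rho, \sigma \rangle$ is quasidiagonal, then $\langle \sigma, \rho \rangle$ is quasidiagonal and both $\rho$ and $\sigma$ are amenable.
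\item If $\mu$ is amenable, then $\langle \mu, \mu \rangle$ is quasidiagonal.
\end{enumerate}
\end{lemma}

\begin{proof}
The maps $f \mapsto f(1)_{11}$ and $f \mapsto f(1)_{22}$ are surjective *-homomorphisms $D(A) \rightarrow A$, and an automorphism of $D(A)$ interchanges them. This gives (1) and, with Proposition \ref{prop:standard}(1), also (2). The functional $\langle \mu, \mu \rangle$ is the restriction of the amenable functional $f \mapsto (\mathrm{Tr} \otimes \mu)(f(1))$ on the unitized cone over $\M_2(A)$. Amenable traces on cones are quasidiagonal by Proposition 3.2 of \cite{BCW}, and quasidiagonality of a trace passes to the unitization. This proves (3).
\end{proof}

The next result is a converse to part (1). Informally, an approximate representation of $D(A)$ consists of two approximate representations of $A$ which have a common boundary. When the second has negligible trace, we cut a copy of it out of a larger piece and glue the first one to the hole.

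\begin{theorem}\label{thm:gluing}
Let $\tau$ be a trace on $A$ such that $\langle \tau, 0 \rangle$ is quasidiagonal. If $\tau$ is faithful or $A$ is quasidiagonal, then $\tau$ is quasidiagonal.
\end{theorem}

\begin{proof}
Choose a nuclear *-homomorphism $\Psi : D(A) \rightarrow \Q_\omega$ with $\tr_\omega \circ \Psi = \frac12\langle \tau, 0 \rangle$. Then
\begin{equation}\label{eqn:small}
f(1)_{11} = 0 \quad \text{implies} \quad \Psi(f) \in J.
\end{equation}
Write $t$ for the identity function on $[0,1]$. For $i = 1, 2$, define
\[ \varphi_i(a) = \Psi(te_{ii} \otimes a) \quad \text{and} \quad h_i = \varphi_i(1). \]
Each $\varphi_i$ is a nuclear completely positive contraction. By \eqref{eqn:small}, $\varphi_2$ has range in $J$, and $\pi \circ \varphi_1$ is a *-homomorphism. The latter induces $\frac12\tau$, so it is faithful when $\tau$ is.

We claim there are a nuclear *-homomorphism $\theta : A \rightarrow \Q_\omega$, with range in $J$ and orthogonal to $\Psi(1)$, and an element $w \in J$ such that
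\begin{equation}\label{eqn:w}
(h_1 + \theta(1))w = w \quad \text{and} \quad w^*(\varphi_1(a) + \theta(a))w = \varphi_2(a) \qquad (a \in A).
\end{equation}
If $A$ is quasidiagonal, this is Proposition \ref{prop:absorption}(1) with $q = 1 - \Psi(1)$. If $\tau$ is faithful, take $\theta = 0$ and use Proposition \ref{prop:absorption}(2).

Represent $\Q_\omega$ faithfully on a Hilbert space $H$. Let $C$ be the algebra of all $f \in C([0,1], \M_2(A))$ with $f(1)$ diagonal. The functions in $C$ which vanish at $0$ form an ideal contained in $D(A)$. Hence the strong limit $\bar\Psi(f) = \lim_n \Psi(t^{1/n}f)$ defines a *-homomorphism $\bar\Psi : C \rightarrow B(H)$ which agrees with $\Psi$ on this ideal. Its range is orthogonal to that of $\theta$. Put
\[ \varrho_i(a) = \bar\Psi(e_{ii} \otimes a), \qquad g = \bar\Psi((1-t)^{1/2}e_{12} \otimes 1), \]
and let $\Pi = \varrho_1 + \theta$ and $k = h_1 + \theta(1)$. Computing in $C$ gives
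\[ \Pi(a)g = g\varrho_2(a), \qquad g^*g = \varrho_2(1) - h_2, \qquad gg^* = \Pi(1) - k. \]
Also $\Pi(a)k = \varphi_1(a) + \theta(a)$ and $kw = w$. So \eqref{eqn:w} gives $\Pi(1)w = w$ and $w^*\Pi(a)w = \varrho_2(a)h_2$. Further, $gg^*w = 0$, and so $g^*w = 0$. Lemma \ref{lem:complement} now shows that
\begin{equation}\label{eqn:r}
r = \Pi(1) - (g + w)(g + w)^* = k - gw^* - wg^* - ww^*
\end{equation}
is a projection commuting with $\Pi(A)$. Thus $\psi = r\Pi(\cdot)r$ is a *-homomorphism $A \rightarrow B(H)$.

It remains to show that $\psi$ is a nuclear map into $\Q_\omega$ and to compute its trace. Since $w^*w = h_2$, we have $h_2^{1/n}w^* \rightarrow w^*$ in norm. By \eqref{eqn:small},
\[ k^{1/n}g = gh_2^{1/n} = \Psi(t^{1/n}(1-t)^{1/2}e_{12} \otimes 1) \in J. \]
It follows that $k^{1/n}gw^* \rightarrow gw^*$ in norm and that $gw^* \in J$. From \eqref{eqn:r} and $kw = w$, we conclude that $r \in \Q_\omega$, that $\pi(r) = \pi(h_1)$, and that $k^{1/n}r \rightarrow r$ in norm. Therefore
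\[ \psi(a) = \lim_{n \rightarrow \infty} r\Pi(a)k^{1/n}r = \lim_{n \rightarrow \infty} r\big(\Psi(t^{1/n}e_{11} \otimes a) + \theta(a)\big)r \]
in norm for every $a \in A$. The maps on the right are nuclear maps into $\Q_\omega$, and hence so is $\psi$. By \eqref{eqn:small}, each of them agrees with $\varphi_1$ modulo $J$. So $\tr_\omega \circ \psi = \frac12\tau$, and $\tau$ is quasidiagonal.
\end{proof}

We now define the space of \emph{virtual quasidiagonal traces} on $A$ by
\[ V(A) = \{ \rho - \sigma : \rho, \sigma \in T_+(A) \text{ and } \langle \rho, \sigma \rangle \text{ is quasidiagonal} \}. \]

\begin{theorem}\label{thm:virtual}
The set $V(A)$ is a weak*-closed real linear subspace of $A^*$ which contains every quasidiagonal trace. Conversely, a trace $\tau \in V(A)$ is quasidiagonal provided that $\tau$ is faithful or $A$ is quasidiagonal.
\end{theorem}

\begin{proof}
The quasidiagonal functionals on $D(A)$ form a convex cone. So Lemma \ref{lem:pairs} shows that $V(A)$ is a real subspace containing the quasidiagonal traces.

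We claim that each $\delta \in V(A)$ can be written as $\rho' - \sigma'$ with $\langle \rho', \sigma' \rangle$ quasidiagonal and
\begin{equation}\label{eqn:Jordan}
\rho'(1) + \sigma'(1) = \|\delta\|.
\end{equation}
Write $\delta = \rho - \sigma$ with $\langle \rho, \sigma \rangle$ quasidiagonal, and let $\nu = \rho + \sigma$. There is a central positive contraction $z$ in the GNS von Neumann algebra of $\nu$ with $\rho = \nu(z\,\cdot)$. Put
\[ \mu = \nu(\min(z, 1 - z)\,\cdot), \qquad \rho' = \rho - \mu, \qquad \sigma' = \sigma - \mu. \]
Then $\rho', \sigma' \in T_+(A)$ have orthogonal supports, so \eqref{eqn:Jordan} holds. As $\mu \leq \rho$ and $\rho$ is amenable, $\mu$ is amenable. Hence $\langle \mu, \mu \rangle$ is quasidiagonal by Lemma \ref{lem:pairs}(3). Since
\[ \langle \rho, \sigma \rangle = \langle \mu, \mu \rangle + \langle \rho', \sigma' \rangle, \]
Theorem \ref{thm:subtraction} applied to $D(A)$ shows that $\langle \rho', \sigma' \rangle$ is quasidiagonal. This proves the claim.

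By the claim, the closed unit ball of $V(A)$ is the image under subtraction of the set
\[ \{ (\rho, \sigma) \in T_+(A)^2 : \rho(1) + \sigma(1) \leq 1 \text{ and } \langle \rho, \sigma \rangle \text{ is quasidiagonal} \}. \]
This set is weak*-compact, and so the ball is too. By the Krein--\v{S}mulian Theorem, $V(A)$ is weak*-closed.

Finally, suppose $\delta = \tau$ is a trace. Then $\rho'(1) - \sigma'(1) = 1$, and \eqref{eqn:Jordan} forces $\sigma' = 0$. So $\langle \tau, 0 \rangle$ is quasidiagonal, and Theorem \ref{thm:gluing} applies.
\end{proof}

\section{The Proofs of Theorems \ref{thm:linear} and \ref{thm:equivalent}}\label{sec:proofs}

\begin{proof}[\textbf{Proof of Theorem \ref{thm:linear}}]
Let $\tau$ be a trace in the weak*-closed span of the quasidiagonal traces. Taking self-adjoint parts shows that it lies in their closed real span.

Assume first that $A$ is unital, and let $I$ be the intersection of the kernels of all nuclear *-homomorphisms $A \rightarrow \Q_\omega$. By Proposition \ref{prop:standard}(5), these maps induce a separating family of nuclear *-homomorphisms $A/I \rightarrow \Q_\omega$. Each of them lifts to a sequence of completely positive contractions $A/I \rightarrow \Q$. Composing with expectations onto matrix subalgebras and taking finite direct sums gives approximately multiplicative, approximately isometric completely positive contractions from $A/I$ into matrix algebras. Hence $A/I$ is quasidiagonal.

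By parts (4) and (5) of Proposition \ref{prop:standard}, each quasidiagonal trace on $A$ descends to a quasidiagonal trace on $A/I$. Therefore $\tau$ descends to a trace $\bar\tau$ in the closed real span of the quasidiagonal traces on $A/I$. By Theorem \ref{thm:virtual}, $\bar\tau$ belongs to $V(A/I)$ and is quasidiagonal. So $\tau$ is quasidiagonal.

Now suppose $A$ is not unital. Let $A^\dag$ be its unitization, and let $\chi$ be the character of $A^\dag$ with kernel $A$. Extending functionals so that they vanish at $1$ is a weak*-continuous linear map $A^* \rightarrow (A^\dag)^*$. It sends a trace $\sigma$ to $\sigma^\dag - \chi$, where $\sigma^\dag$ is the trace extending $\sigma$. The character $\chi$ is quasidiagonal, and $\sigma^\dag$ is quasidiagonal whenever $\sigma$ is. Hence $\tau^\dag$ lies in the closed span of the quasidiagonal traces on $A^\dag$. By the unital case, $\tau^\dag$ is quasidiagonal, and so is its restriction $\tau$.
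\end{proof}

For Theorem \ref{thm:equivalent}, we need to pass from quasidiagonal algebras to simple ones. This uses an inductive limit of the type introduced by Goodearl and by Dadarlat (see \cite{DadarlatSimple}).

\begin{lemma}\label{lem:simple}
If condition \textup{(4)} of Theorem \ref{thm:equivalent} holds, then every amenable trace $\sigma$ on a quasidiagonal algebra $B \in \mathcal{C}$ is quasidiagonal.
\end{lemma}

\begin{proof}
Choose unital completely positive maps $\kappa_n : B \rightarrow \M_{k(n)}$ which are asymptotically multiplicative and asymptotically isometric. The algebra
\[ E = \Big\{ (b, (x_n)_n) \in B \oplus \prod_n \M_{k(n)} : \|x_n - \kappa_n(b)\| \rightarrow 0 \Big\} \]
is a semisplit extension of $B$ by $\bigoplus_n \M_{k(n)}$, so it belongs to $\mathcal{C}$. Its finite-dimensional representations separate points. Let $\sigma_E$ be the amenable trace on $E$ obtained by pulling back $\sigma$. The completely positive contractions $B \rightarrow E$ given by
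\[ b \mapsto (b, (0, \ldots, 0, \kappa_m(b), \kappa_{m+1}(b), \ldots)) \]
preserve the traces and are asymptotically multiplicative as $m \rightarrow \infty$. It therefore suffices to show that $\sigma_E$ is quasidiagonal.

Fix $\varepsilon > 0$. Choose unital representations $\varrho_n : E \rightarrow \M_{l(n)}$ such that every tail of the sequence separates points. Choose integers $r(n) \geq 1$ such that the numbers $\eta_n = l(n)/(r(n) + l(n))$ have sum less than $\varepsilon$. Put $m(1) = 1$, $m(n+1) = m(n)(r(n) + l(n))$, and $E_n = \M_{m(n)}(E)$. Let $S$ be the inductive limit along the unital embeddings
\[ \lambda_n : E_n \rightarrow E_{n+1}, \qquad \lambda_n(x) = x^{\oplus r(n)} \oplus \big((\mathrm{id} \otimes \varrho_n)(x) \otimes 1_E\big). \]
Then $S$ belongs to $\mathcal{C}$, and it is quasidiagonal because each $E_n$ is. The image of any non-zero element of $E_n$ eventually has a non-zero scalar matrix as a diagonal block, and it is then full. Hence $S$ is simple.

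The traces $\sigma_n = \tr \otimes \sigma_E$ on $E_n$ are amenable, and $\|\sigma_{n+1} \circ \lambda_n - \sigma_n\| \leq 2\eta_n$. Their restrictions to each fixed $E_m$ thus converge in norm. The limits define a trace $\sigma_S$ on $S$ with $\|\sigma_S|_E - \sigma_E\| \leq 2\varepsilon$. This trace is amenable on each $E_m$, and hence it is amenable on $S$ by Arveson's Theorem. By (4), the trace $\sigma_S \otimes \tr$ on $S \otimes \Q$ is quasidiagonal, and so is its restriction to $E$. As $\varepsilon$ was arbitrary, $\sigma_E$ is quasidiagonal.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{thm:equivalent}}]
Condition (1) contains (2), (3), and (4). It implies (5) because the amenable traces form a face by Proposition \ref{prop:standard}(1). By the same result, an amenable trace descends to a faithful amenable trace on the image of its GNS representation. So (2) implies (1).

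Let $\tau$ be a faithful amenable trace on $A \in \mathcal{C}$. Then $\langle \tau, 0 \rangle$ is an amenable trace on the quasidiagonal algebra $D(A) \in \mathcal{C}$. If (4) holds, it is quasidiagonal by Lemma \ref{lem:simple}. If (5) holds, it is quasidiagonal because the average of $\langle \tau, 0 \rangle$ and $\langle 0, \tau \rangle$ is quasidiagonal by Lemma \ref{lem:pairs}(3). In either case, Theorem \ref{thm:gluing} shows that $\tau$ is quasidiagonal. Thus (4) and (5) each imply (2).

Finally, assume (3), and let $\tau$ be an amenable trace on $A \in \mathcal{C}$. Write $SA$ for the suspension of $A$. Kumjian's construction \cite{Kumjian} embeds $(SA)^\dag$ unitally in a separable, simple, purely infinite Cuntz--Pimsner algebra $P$ so that the inclusion is a KK-equivalence. The algebra $P$ is exact, and it is nuclear if $A$ is \cite[Section 7]{Katsura}. Let
\[ 0 \longrightarrow P \otimes \mathcal{K} \longrightarrow E \longrightarrow A \longrightarrow 0 \]
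be a semisplit extension whose class in $KK^1(A, P)$ is the product of the invertible class of the cone extension in $KK^1(A, SA)$ with the inclusion $SA \rightarrow P$. Then $E^\dag \in \mathcal{C}$.

Under the KK-equivalence between $P$ and $SA \oplus \mathbb{C}$, the boundary class of this extension is the inclusion of the first summand. The six-term exact sequence therefore shows that the composition $\mathbb{C} \rightarrow P \otimes \mathcal{K} \rightarrow E$ induces an isomorphism on $KK^*(X, \cdot\,)$ for every separable $X$. Hence $E$ is KK-equivalent to $\mathbb{C}$, and $E^\dag$ satisfies the UCT.

By (3), the pullback of $\tau$ to $E^\dag$ is quasidiagonal, so it is realized by a nuclear *-homomorphism $\psi : E^\dag \rightarrow \Q_\omega$. The ideal $P \otimes \mathcal{K}$ is simple and contains an infinite projection, whereas $\Q_\omega$ is finite. So $\psi$ vanishes on this ideal. By Proposition \ref{prop:standard}(5), $\psi$ induces a nuclear *-homomorphism $A^\dag \rightarrow \Q_\omega$, and its restriction to $A$ realizes $\tau$. Thus $\tau$ is quasidiagonal, and (3) implies (1).
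\end{proof}

\end{document}
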